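# A finitely presented group with generically undecidable word problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finitely presented group in which, for every finite generating set, every partial algorithm for the word problem halts on a set of lower density zero. This solves a problem of Gilman, Miasnikov and Osin. In the same group the equality problem is decidable only on negligible sets, which solves a problem of Myasnikov and Osin.

## 1. Introduction

A *partial algorithm* may run forever, but it never gives a wrong answer. The *lower density* of a set $S$ of words is $\liminf_n |S\cap \mathrm{Ball}_n|/|\mathrm{Ball}_n|$. Here $\mathrm{Ball}_n$ consists either of all words or of all freely reduced words of length at most $n$. The set is *generic* if the ratio tends to $1$, and *negligible* if it tends to $0$.

Kapovich, Myasnikov, Schupp and Shpilrain [8] showed that the classical undecidable word problems are decidable on generic sets. Gilman, Miasnikov and Osin [6, Problem 7.3] asked for a finitely presented group whose word problem, in a given generating set, is undecidable on every generic set. The best previous results known to me are these.

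- Myasnikov and Rybalov [10] constructed such a finitely presented *semigroup*.
- By [6], a finitely presented amenable group with undecidable word problem has no partial algorithm whose failure set is *exponentially* small. Kharlampovich's groups, the examples used there, do have generically decidable word problem (see [5]).
- Myasnikov and Osin [9] constructed infinite algorithmically finite groups. These have generically undecidable word problem [4], but they are only *recursively* presented. Carnevale and Cavaleri [4] record the finitely presented case as open.

**Theorem A.** *There is a finitely presented group $G$ such that, for every finite generating set of $G$, every partial algorithm for the word problem halts on a set of lower density zero. This holds both for all words and for reduced words.*

Myasnikov and Osin [9, Problem 1.5] asked for a finitely presented group whose equality problem is (a) decidable only on negligible sets, or at least (b) undecidable on every generic set. Part (b) was settled in [5, 4]. We settle part (a).

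**Corollary B.** *Let $Y$ be any finite generating set of $G$, and let $S\subset F(Y)$. If a partial algorithm decides equality in $G$ for all pairs in $S\times S$, then $S$ is negligible.*

Theorem A does not assert upper density zero. Also, $G$ has elements of infinite order, so it is not algorithmically finite.

**Plan of the proof.** We make one word trivial in every dense computably enumerable set. Higman's embedding theorem cannot be used to make the presentation finite afterwards, because it adds generators. The machine inside $G$ must therefore impose relations on words in its own generators. Section 6 gives a finite presentation that does this. The main task is to prove that it does not collapse. For this we construct an action on finite stacks of letters. A random word can be made to act trivially by a change in the action that preserves the earlier relations, and such changes can be repeated (Sections 2–5). Section 7 passes to the limit.

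The diagonalization follows Post's simple sets, as in [9]. The finite set $N$ below is modelled on the nucleus of a contracting self-similar or rational group [11, 1]. Section 6 adapts Higman's rope trick [7] and the Eilenberg swindle. A fixed point of programs is also used to build a self-referential presentation in [12]. Apart from Kleene's recursion theorem, the only substantial result we quote is the embedding theorem of [2].

Maps act on the right, and $u^v=v^{-1}uv$. A *relation* of an action is a word that acts trivially.

## 2. Actions on stacks

### 2.1 The alphabet

Let $(\varphi_p)$ be the standard numbering of the partial computable functions. Read their values as a blank, a mark $\checkmark$, or a positive integer. Program $p$ computes $\varphi_p(0),\varphi_p(1),\dots$ in turn and *prints* each value at the step $t\ge1$ at which it is found. Let $\mathrm{out}(p,t)$ be the symbol printed at step $t$, and let it be blank for all other $(p,t)\in\mathbb Z^2$. This is a total computable function.

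Let $I_0=\mathbb Z^3\times\mathbb Z/2$. We call $p,t,k$ the *row*, *height* and *track* of the point $(p,t,k,\varepsilon)$. Define six computable permutations of $I_0$.

- $\sigma$ adds $1$ to the height.
- Three permutations add $1$ to $p$, $k$, $\varepsilon$ respectively at height $0$, and fix all other points.
- $\pi$ exchanges tracks $-2$ and $k$ wherever $\mathrm{out}(p,t)=k$.
- $\pi'$ exchanges tracks $-1\leftrightarrow-3$ and $-2\leftrightarrow-4$ wherever $\mathrm{out}(p,t)=\checkmark$.

They define a transitive action of the free group $F_6$. Add a fixed point $\star$ and put $\Lambda=\mathrm{FSym}(I_0\cup\{\star\})\rtimes F_6$, where $\mathrm{FSym}$ denotes the finitely supported permutations. The group $\Lambda$ has decidable word problem. It is generated by $F_6$ and the transposition of $\star$ with the origin.

Birget, Olshanskii, Rips and Sapir [2, Theorem 1.1] proved the following (see also [3]). If a finitely generated group has word problem decidable in time $T(n)$, with $T^4$ superadditive, then it embeds quasi-isometrically in a finitely presented group with isoperimetric function equivalent to $n^2T(n^2)^4$. Taking $T$ computable, we embed $\Lambda$ quasi-isometrically in a finitely presented group $P$ with decidable word problem.

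Membership in $\Lambda$ is then decidable, so the induced $P$-set $I=(I_0\cup\{\star\})\times_\Lambda P$ is computable. There is an integer $C_P$ with the following property.

**(2.1)** Points of $I_0\cup\{\star\}$ joined by an element of $P$ of length $n$ are joined by an element of $\Lambda$ of length at most $C_Pn$.

The alphabet $A$ has four parts. We give finitely many involutions of each part and extend them by the identity.

1. The *rail* is $\frac12\mathbb Z\times\mathbb Z/2$. The *index* of $(t,\varepsilon)$ is $|t|$. Write $[t]=(t,0)$ for integers $t$. The involutions $h_1,h_2$ exchange each integer first coordinate $t$ with $t+\frac12$ and $t-\frac12$ respectively. Thus $h=h_1h_2$ sends $[t]$ to $[t+1]$. The involution $\theta$ changes $\varepsilon$ exactly when $t\in\{0,1,2,4,8,\dots\}$.
2. The *store* is $\mathbb Z\times\mathbb Z$, a union of lines $\{k\}\times\mathbb Z$. Take the reflections $k\mapsto-k$ and $k\mapsto1-k$, the exchange of lines $0$ and $1$, and the reflections $t\mapsto-t$ and $t\mapsto1-t$ of line $0$. They generate every exchange $(k\ k')$ of two lines, and the shift $\tau:t\mapsto t+1$ of line $0$.
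3. The *circuit* is $I\times\mathbb N$. For each generator $s$ of $P$, and for $s=1$, take $\iota_s:(i,2k)\leftrightarrow(is,2k+1)$ and $\iota'_s:(i,2k+1)\leftrightarrow(is,2k+2)$, where $k\ge0$. The word $\iota_s\iota_1\iota_s'\iota_1'$ acts as $s$ on $I=I\times\{0\}$ and trivially elsewhere. We identify $s$ with this word.
4. There are five more letters $\delta_1,\delta_2,\delta_3,\circ,\bullet$.

The *top generators* are these involutions and two more, $c$ and $y$, defined next.

### 2.2 Stack actions

A *stack* is an element of $\Omega=A^*$, and its *top* is its last letter. A permutation $f$ of $\Omega$ is *finitary* if there are a finite $A_0\subset A$ and an integer $k$ such that $(z\alpha)f=z(\alpha f)$ whenever $|\alpha|\ge k$ or $\mathrm{top}(z)\notin A_0$.

Our generating set $X=\{g_1,\dots,g_M\}$ consists of the top generators and finitely many finitary involutions. One of the latter is $e$, which exchanges $x$ and $x[0]$ whenever $\mathrm{top}(x)\ne[0]$, and fixes all other stacks. The others are listed in Section 6.

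Fix a program $p_0$, to be chosen in Section 7. Let $n_t$ be the number of integers it has printed by step $t$. On $A$, the generator $c$ changes $\varepsilon$ at the letters $(p_0,t,k,\varepsilon)$ with $1\le k\le M$. The generator $y$ makes the exchanges
$$(p_0,t,-1,\varepsilon)\leftrightarrow(p_0,t,-2,\varepsilon+n_t),\qquad (p_0,t,-3,\varepsilon)\leftrightarrow(p_0,t,-4,\varepsilon).$$
Both fix all other letters.

A *stack action* is an action of the generators by involutions of $\Omega$ with the following properties. The finitary generators act as prescribed. Each top generator $g$ fixes the empty stack $\varnothing$ and satisfies
$$(za)g=(z\,\kappa(a,g))\,(ag),$$
where $\kappa(a,g)$ is a permutation of $\Omega$, the *call* of $g$ at $a$. The calls are restricted as follows.

- For $1\le k\le M$, the generator $c$ calls $g_k$ at every letter $(p_0,t,k,\varepsilon)$, and at every store letter $(k,t)$ with $t\ge0$.
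- The generators $y$ and $\theta$ have nontrivial calls at finitely many letters, none of height or index $0$.
- All other calls are trivial.

The top generators make $A$ a graph of bounded degree with finitely many components. The *depth* of a letter is its distance from the base letter of its component: $[0]$, the store letter $(0,0)$, $\star$, or one of the last five letters. By (2.1), a point of $I_0$ of height $t$ has depth at least $|t|/C_P$.

### 2.3 Admissible actions

A map $f:\Omega\to\Omega$ has *type $\nu$ at $\alpha$, with output $\beta$*, if $(z\alpha)f=(z\nu)\beta$ for all $z$. It has *type $N$* if it has type $\nu$ for some $\nu\in N$.

Given a stack action, call $f$ *$K$-tame* if both of the following hold for every stack $\alpha$.

- **(T1)** There is a word $\gamma$ of length at most $K$ in the top generators such that $(z\alpha)f=(z\gamma)(\alpha f)$ whenever $z$ is empty or its top has depth at least $K$.
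- **(T2)** Every letter of $\alpha f$ has depth at most $K$ or lies within distance $K$ of a letter of $\alpha$.

Tameness constants add under composition.

A stack action is *$K$-admissible* if two conditions hold. First, the nontrivial calls of $y,\theta$, and the sets $A_0$ of the finitary generators, lie at depth less than $K$. Second, there is a finite set $N$ of $K$-tame maps, containing $1$ and the generators, such that:

- **(A1)** every $\nu\in N$ has type $N$ at every stack;
- **(A2)** every product of two elements of $N$ has type $N$ at all sufficiently long stacks;
- **(A3)** $|x\nu|\to\infty$ as $|x|\to\infty$, for every $\nu\in N$.

By induction, any fixed product of elements of $N$ has type $N$ at all sufficiently long stacks. Moreover $|x\nu|=O(|x|+1)$. Indeed, (T1) bounds the lengths of the images of one-letter stacks, and (A1) lets us read $x$ one letter at a time.

**Lemma 2.1.** *There is a stack action in which all calls of $y$ and $\theta$ are trivial. It is computable and admissible.*

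*Proof.* The rules define the generators by recursion on the length of the stack, and induction shows that they are involutions. Let $N$ consist of $1$, the top generators, and the maps $z\mapsto(z\beta)g$, where $g$ is a finitary generator and $\beta\in A_0^{<k}$.

Read a stack from the top. A top generator changes one letter and passes to $1$ or to a generator. A finitary generator passes to $1$ after at most $k$ letters. This gives tameness, (A1) and (A3).

For (A2), a product of two top generators makes at most one call, unless it is $c^2=1$. If either factor is of the finitary kind, that factor passes to $1$ after boundedly many letters, leaving only the other. ∎

Fix an admissible action. A letter is *active* if it is a base letter or carries a nontrivial call. The *weight* $\omega(a)$ is $1$ plus the distance from $a$ to the active letters. The weight of a stack is the sum of the weights of its letters. There are $O(n)$ active letters of depth at most $n$. Hence

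**(2.2)** the number of stacks of weight at most $W$, with all letters of depth at most $n$, is $\exp O(W(W+\log n))$.

Fix a finite set $\mathcal W$ of words, closed under inversion, all of them $K_1$-tame. Call a letter *inert* if its weight exceeds $K_1+1$. For inert $a$ and $\xi\in\mathcal W$, condition (T1) gives
$$(za\alpha)\xi=z\,a'\,(\alpha\xi),\qquad \operatorname{dist}(a,a')\le K_1.\tag{2.3}$$

**Lemma 2.2.** *There is a constant $C$ with the following property. Let $k\le2^j$ and $\xi_1,\dots,\xi_k\in\mathcal W$. If $\omega(\alpha\xi_1\cdots\xi_i)\ge C(j+1)$ for $0\le i<k$, then $\xi_1\cdots\xi_k$ has type $N$ at $\alpha$.*

*Proof.* Choose $D$ so that the words in $\mathcal W$, and products of two elements of $N$, have type $N$ at stacks with at least $D$ letters. Take $C\ge D(K_1+1)$ so large that $\omega(\beta\nu\nu')\le C$ whenever $\nu,\nu'\in N$ and $\beta$ consists of $D$ non-inert letters. This is possible by (T2) and the length bound.

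We induct on $j$. While the current stack contains an inert letter, (2.3) shows that nothing placed below it is touched. Skipping these steps, we may assume that $\alpha$ has no inert letter. Then $|\alpha|\ge D$, which settles $j=0$.

For $j>0$, write $\alpha=\alpha_0\alpha_1$ with $|\alpha_0|=D$. Split the product into halves $u_1u_2$. We claim that every initial subproduct $u$ of $u_1$ has type $N$ at $\alpha_1$. If $u$ has type $\nu$ and output $\beta$, then $\alpha u=(\alpha_0\nu)\beta$ and $\alpha_1u=(\varnothing\nu)\beta$. Unless $u$ is the whole product, it follows that $\omega(\alpha_1u)\ge\omega(\beta)\ge Cj$. The induction hypothesis therefore applies to the next subproduct, which proves the claim.

Let $u_1$ have type $\nu_1$ and output $\beta_1$ at $\alpha_1$. The same argument, now using $\alpha u_1u=(\alpha_0\nu_1\nu)\beta$, shows that $u_2$ has some type $\nu_2\in N$ at $\beta_1$. Finally, $\nu_1\nu_2$ has type $N$ at $\alpha_0$. ∎

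## 3. Changing calls at deep letters

Start with a $K$-admissible action, called the *old* action, and a number $R\ge K^2$. Propose new calls for $y$ or $\theta$ on a finite set $Z_0$ of letters, invariant under that generator. Let $Z$ be the $2R$-neighbourhood of $Z_0$. Assume that all letters within $20R$ of $Z_0$ have depth greater than $2R$.

Label the directed edges of $A$ by their calls, using the proposed calls on $Z_0$. Assume that, for paths of length at most $4R$ starting within $10R$ of $Z_0$, the product of the labels depends only on the endpoints $a,a'$. Denote it by $\Xi(a,a')$. We consider two cases.

- **(I)** All labels within $20R$ of $Z_0$, other than the proposed calls, are trivial.
- **(II)** Every $\Xi(a,a')$ is the old action of a word of length at most $l$, where $l\ge1$ and $lK^2\le R$.

Define the *twist* $f^*$ of a $2R$-tame map $f$ as follows. If $x$ has no letter in $Z$, put $xf^*=xf$. Otherwise write $x=za\alpha$, where $a$ is the topmost letter in $Z$. By (T1), $xf=z'a'(\alpha f)$, with $a'$ independent of $z$. Put
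$$(za\alpha)f^*=\big(z\,\Xi(a,a')^*\big)\,a'\,(\alpha f).\tag{3.1}$$
In case (I), $\Xi^*$ means $\Xi$. In case (II) it means the twist of $\Xi$, so that (3.1) is a recursion on the length of the stack.

**Lemma 3.1.**

(a) *Let $f,f'$ be $2R$-tame, and let $\alpha$ avoid $Z$. If $f$ has type $f'$ at $\alpha$, then $f^*$ has type $f'^*$ there, with the same output.*

(b) *$(ff')^*=f^*f'^*$ for $R$-tame $f,f'$.*

(c) *The twisted generators define a stack action with the proposed calls. In case (II), these calls are the same words, interpreted in the new action. Relations of length at most $R/K$ persist. Any other call given by a word of length at most $R/K$ is still given by that word.*

(d) *In case (II), the new action is $K'$-admissible, where $K'$ is $2R$ plus the largest depth in $Z$.*

*Proof.* (a) Evaluate on $z\alpha$. If $z$ avoids $Z$, both maps act as before. Otherwise the old identity shows that both sides move the topmost $Z$-letter of $z$ to the same letter and give the same stack above it. Now apply (3.1).

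(b) Formula (3.1) also holds when $\alpha$ avoids $Z$ and $a\notin Z$ is within $10R$ of $Z_0$. Indeed, the path given by (T1) then misses $Z_0$. So $f$ has type $\Xi(a,a')$ at $a\alpha$, and (a) applies.

If $x$ has no letter within $R$ of $Z$, then $xf$ avoids $Z$ by (T2), and there is nothing to prove. Otherwise write $x=za\alpha$, with $a$ the topmost such letter. Both $\alpha$ and $\alpha f$ avoid $Z$, so we may apply (3.1) twice. It remains to check that
$$z\,\Xi(a,a')^*\,\Xi(a',a'')^*=z\,\Xi(a,a'')^*.$$
This is immediate in case (I), and follows by induction on $|x|$ in case (II).

(c) By (b), the twisted generators are involutions, and a word of length at most $R/K$ acts by the twist of its old action. The finitary generators are unchanged, and so is the action of the top generators on the top letter. The assertions about calls follow from (3.1) and (a).

(d) Let $N'$ consist of the twists of products of at most $l$ elements of $N$. It contains every $\Xi(a,a')^*$.

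Read a stack from the top. Use (a) until a letter of $Z$ is met, and then use (3.1), which gives a type in $N'$. This proves (A1). Together with (b), it proves (A2).

A long stack contains either many letters of $Z$ or a long segment avoiding $Z$. Each letter of $Z$ contributes a letter to the image, and each segment is transformed by one of finitely many maps satisfying (A3). This proves (A3).

Conditions (T1) and (T2) follow from (3.1) by induction on $|\alpha|$, once they are known for $\alpha$ avoiding $Z$. In that case (T2) is unchanged. For (T1), the calls along $\gamma$ from a letter of depth at least $K'$ multiply to a word of length at most $lK\le R/K$. Thus (a) and (c) apply. ∎

**Proposition 3.2.** *Let $w=g_{k_1}\cdots g_{k_n}$ be a relation of a $K$-admissible action, and let $R\ge2nK^2$. Suppose that $p_0$ prints $k_1,\dots,k_n,\checkmark$ as consecutive nonblank symbols, at steps $t_1<\dots<t_{n+1}$. Suppose there are at least $1000C_PR$ blank steps before, between and after them.*

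*Then case (II) applies to the following proposed calls. At height $t\in[t_j,t_{j+1})$, with $j<n$, the generator $y$ calls $g_{k_1}\cdots g_{k_j}$ from track $-1$ to track $-2$, and its inverse in the other direction.*

*Proof.* The depth assumption follows from (2.1). Consider a path near $Z_0$. By (2.1), each portion between consecutive edges at which $c$ or $y$ moves a letter can be replaced by a sequence of generators of $\Lambda$, at most $C_P$ times longer. All labels on such a portion are trivial. So it suffices to consider the part of row $p_0$ over an interval of positive heights containing at most one nonblank step.

We give a function $\Pi$ on this part such that every step $a\to a'$ has label $\Pi(a)^{-1}\Pi(a')$. Suppose the interval contains $t_j$, with $j\le n$. Put $g=g_{k_j}$, $u=g_{k_1}\cdots g_{k_{j-1}}$ and $\varepsilon_0=n_{t_j-1}$. Define
$$\Pi=\begin{cases}g_k^{\varepsilon}&\text{on track }k,\ 1\le k\le M,\\ g^{\varepsilon}&\text{on track }-2,\\ g^{\varepsilon+\varepsilon_0}u^{-1}&\text{on track }-1,\\ 1&\text{elsewhere.}\end{cases}$$
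This gives the right labels for $\sigma,\pi,c$. For $y$ it gives $u$ before $t_j$, and $ug$ from $t_j$ on. When $j=n$, the word $ug=w$ acts trivially, as required.

On the other intervals use the same formula with $g=1$, and with $u$ the current prefix, which acts trivially at $\checkmark$. Thus we may take $l=2n$. ∎

## 4. Random words are good

Fix a $K$-admissible action and $R\ge K^2$. Let $\ell\ge1000R$ be a power of two. A rail letter is *far* if its index is at least $10K$. It is a *stone* if its index is at least $\ell/2$. For a $2K$-tame map $f$, conditions (T1) and (T2) give:

**(4.1)** If $\beta$ contains a far letter, then $(z\beta)f=z(\beta f)$, and nothing below the topmost far letter changes. If $\beta$ contains no far letter, then $\beta f$ contains no stone. Hence $f$ changes the number of stones by at most one.

Put $b=h^\ell e h^\ell$. In every stack action,
$$xb=(xh^\ell)[\ell]\ \text{ if }\mathrm{top}(x)\ne[-\ell],\qquad xb^{-1}=(xh^{-\ell})[-\ell]\ \text{ if }\mathrm{top}(x)\ne[\ell].\tag{4.2}$$
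Put $T(j)=e\,h^j\theta h^{-j}\theta\,e$.

**Definition.** A word is *good*, for this action and $R$, if for some such $\ell$ it is conjugate, modulo the squares of the generators, to
$$T_0V_0\cdots V_{r-1}\,T_rV_r\cdots V_{2r-1},\qquad V_i=b\,v_i\,b,\quad T_0=T(8\ell),\quad T_r=T(16\ell),$$
with the following properties.

- **(G1)** $r\ge1000m$, where $m$ is $4\ell$ plus the largest length of the $V_i$ and $T_d$.
- **(G2)** When $v_ib$ is applied to $[\ell]$ one generator at a time, the bottom letter always remains a stone of index less than $4\ell$. The result is $Q_i^+[\ell]$, with $Q_i^+$ nonempty. The same holds for $(bv_i)^{-1}$ applied to $[-\ell]$, with result $Q_i^-[-\ell]$. We call the $Q_i^\pm$ *piles*.
- **(G3)** Each $Q_i^\pm$ has an initial segment $S_i^\pm$, ending in $[\pm2\ell]$, that occurs exactly once in the pair of cyclic words
$$Q_0^+[2\ell]\cdots Q_{2r-1}^+[2\ell],\qquad Q_{2r-1}^-[-2\ell]\cdots Q_0^-[-2\ell].$$
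- **(G4)** Suppose that the topmost stone has index at least $4\ell$ at some time during an evaluation in (G2). Then the part below it begins with $S_i^\pm$, but does not begin with $Q_i^\pm$ followed by a stone.

For a computable action, the good words are computably enumerable.

**Proposition 4.1.** *Let $\xi_1,\dots,\xi_n$ be independent random words from a fixed finite set. Suppose all but the last have one fixed distribution, whose support contains*
$$1,\qquad h^2,\qquad eh^2e,\qquad\theta h^{-2}\theta.\tag{4.3}$$
*Then $\xi_1\cdots\xi_n$ is good with probability tending to $1$.*

*Proof.* Take indices modulo $n$, and write $\xi_J$ for the product over an interval $J$.

*Step 1: a spectral bound.* The Markov operator of the distribution on $\ell^2(\Omega)$ has norm $\rho<1$. Otherwise, since $1$ is in the support, there would be unit vectors almost invariant under $h^2$ and $eh^2e$. They would be almost invariant under $(h^keh^k)^2$ for $k=2,4$. By the computation in (4.2), almost all of their mass would lie on stacks with top $[\pm2]$, and also on stacks with top $[\pm4]$. This is impossible. Consequently
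$$\Pr(x\xi_J=x')\le\rho^{|J|-1}\quad\text{for all }x,x'.\tag{4.4}$$

Let $\ell$ be a power of two between $\sqrt{\log n}$ and $2\sqrt{\log n}$, and put $H=\lceil\log^3n\rceil$. Put $\Gamma(k)=C(1+\lceil\log_2k\rceil)$, with $C$ from Lemma 2.2.

*Step 2: quiet intervals.* During $H$ steps from $[\pm\ell]$, all letters have depth at most $C'H$, for a constant $C'$. Call a stack *light* if it satisfies this depth bound and has weight less than $\Gamma(H)$. By (2.2) there are $e^{o(\ell)}$ light stacks.

Fix $\eta=1/(10K_1)$. An interval of length $H$ is *quiet* if no subinterval of length at least $\eta\ell$ carries a light stack to a light stack. By (4.4), a given interval is quiet with probability $1-o(1)$.

Let $J$ be quiet, and apply $\xi_J^{\pm1}$ to $[\pm\ell]$. While a letter is inert, the stack above it evolves on its own, by (2.3). The times at which that stack is light lie in a window of length $\eta\ell$. Before and after this window, Lemma 2.2 and (T1) show that the letter moves by at most $K$. So for large $n$ it moves by less than $\ell/8$ in all. Rail letters of index above a constant are inert. We conclude:

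**(4.5)** The bottom letter stays within distance $\ell/4$ of its starting point. All other rail letters have index less than $\ell/4$. The final stack has at least two letters.

The last assertion holds because the part above the bottom letter starts empty, and the empty stack is light.

*Step 3: two global events.* With probability $1-o(1)$, both of the following hold.

- **(E1)** $\omega(\varnothing\xi_J^{\pm1})\ge\Gamma(n)$ whenever $H\le|J|\le n$.
- **(E2)** Let $J,J'$ be disjoint intervals with $|J|=H$. Let $x$ be $[\pm\ell]u$ or $[\pm\ell]uh^{\pm\ell}$, where $u$ is a prefix of $\xi_{J'}^{\pm1}$. Then neither $[\ell]\xi_Jh^\ell$ nor $[-\ell]\xi_J^{-1}h^{-\ell}$ occurs in $x$ as a segment that begins with a stone and is followed by a stone or by the end of $x$.

For (E1), use (4.4) and the bound $\exp O(\log^2n)$ from (2.2). For (E2), the stack $x$ is independent of $\xi_J$, and it has $O(n)$ stones by (4.1). So there are polynomially many events, each of probability at most $\rho^{H-1}$.

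*Step 4: the decomposition.* Divide the indices into $2r$ nearly equal ranges, with $r=\lfloor n^{2/3}\rfloor$. In each range look for the pattern
$$(\text{quiet})\ b^2\ (\text{quiet})\ b\cdot b\ (\text{quiet})\ b^2\ (\text{quiet}).$$
In ranges $0$ and $r$, replace the middle $b\cdot b$ by $bT_0b$ and $bT_rb$.

Modulo squares of generators, each of $b^2$, $bT_0b$, $bT_rb$ is a product of $O(\ell)$ words from (4.3). Thus the pattern has probability at least $e^{-O(\ell)}=n^{-o(1)}$ at a given place. Each range contains $n^{1/3-o(1)}$ disjoint places. With probability $1-o(1)$, every range contains the pattern.

Cut at the middles of these patterns. This gives the required form, with $m=O(n^{1/3})$, so (G1) holds. We have
$$v_i=\xi_{J_1}\,b^2\,\xi_{J_2}\,b^2\,\xi_{J_3},$$
where $J_1,J_3$ are quiet, and $J_2$ begins and ends with quiet intervals.

*Step 5: verification.* We treat the positive sign; the negative one is symmetric. By (4.5), (E1) and Lemma 2.2, the bottom letter of $[\pm\ell]$ moves by less than $\ell/3$ throughout each $\xi_{J_k}^{\pm1}$.

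The top of $[\ell]\xi_{J_k}$ is not $[-\ell]$. Otherwise, applying $\xi_{J_k}^{-1}$ would leave a letter near $[-\ell]$ in the stack $[\ell]$. Hence (4.2) gives (G2), with
$$Q_i^+=U_1[2\ell]U_2[2\ell]U_3,\qquad U_k=[\ell]\xi_{J_k}h^\ell.$$

Take $S_i^+=U_1[2\ell]$. By (4.5), $U_1$ contains neither of $[\pm2\ell]$. So in any occurrence of $S_i^+$ in the cyclic words, $U_1$ lies inside a single piece of the form $U_k$, of either sign. By (E2), that piece comes from $J_1$ itself. The negative piece from $J_1$ neither contains nor is followed by $[2\ell]$. This proves (G3).

A topmost stone of index at least $4\ell$ can appear only during $\xi_{J_2}$ or the following $b^2$. The part below it is then $S_i^+$ followed by a bottom part of $[\ell]u$, where $u$ is a prefix of $\xi_{J_2}$. By (E2), the latter does not contain $U_3$ followed by a stone. This proves (G4). ∎

## 5. Killing a good word

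**Proposition 5.1.** *Let $w$ be good for a computable $K$-admissible action and for $R\ge K^2$. There is a twist of case (I), with this $R$, in which $w$ is a relation. The new action is computable and admissible. It and an admissibility constant can be found effectively from the data.*

We keep the notation of the definition of a good word. Subscripts on $V_i$, $Q_i^\pm$ and $T_d$ are read modulo $2r$.

### 5.1 Keys

Put $q=\lfloor r/4\rfloor$. For $d\in\{0,r\}$, the two *keys for $d$* are
$$Q^+_{d-q}[2\ell]\cdots[2\ell]Q^+_{d-1}[\ell],\qquad Q^-_{d+q-1}[-2\ell]\cdots[-2\ell]Q^-_d[-\ell].$$
Each pile contains a stone. Together with its separator, it contains at most $m$ stones.

A pair $\Theta=(\Theta_0,\Theta_r)$ is *legal* if each $\Theta_d$ is an involution moving only stacks that end in a key for $d$. Given a legal pair, let $\theta$ call $\Theta_0$ at the letters $(8\ell,\varepsilon)$ and $\Theta_r$ at the letters $(16\ell,\varepsilon)$. No other $\theta$-edge joining distinct letters is nearby, so case (I) applies. In the twisted action, $T_d$ acts as $\Theta_d$ on all stacks whose top is not $[0]$.

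By (3.1) and (4.1), the twist of a $2K$-tame map acts as the old map does, with one possible exception. If the topmost stone is near one of these two edges, it may also apply the corresponding $\Theta_d$ to the part $x$ below that stone. If it does so, and $x$ ends in a key for $d$, we say that $x$ is *presented*.

**Lemma 5.2.** *Apply to a stack a product of at most $2m$ twists of $2K$-tame maps. If $x$ is the first stack presented, then every stack presented is $x$ or $x\Theta_d$.*

*Proof.* Let $x'$ be the result of one presentation, and let $x''$ be the next stack presented. By (4.1), they have a common bottom part above which each has at most $4m+1$ stones. The highest whole pile of the key of $x'$ in that common part therefore lies inside the key of $x''$. By (G3), the keys are the same and occupy the same position. Thus $x''=x'$. ∎

Define partial maps
$$xF_i^+=(xh^\ell)Q_i^+[\ell]\quad(\mathrm{top}(x)\ne[-\ell]),\qquad xF_i^-=(xh^{-\ell})Q_i^-[-\ell]\quad(\mathrm{top}(x)\ne[\ell]).$$
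For every legal $\Theta$,

**(5.1)** $V_i$ extends $F_i^+$, and $V_i^{-1}$ extends $F_i^-$.

By (4.2) and (G2), it is enough to show that nothing is presented during these evaluations. Take the positive sign. The first stack presented would be $(xh^\ell)\beta$, with $\beta$ as in (G4). Since $\beta$ has at most $m$ stones, it lies inside the key. It begins with $S_i^+$, so by (G3) it begins with $Q_i^+$ followed by a stone. This contradicts (G4). The negative sign is symmetric.

### 5.2 The choice of $\Theta$

A *forward ray* is a maximal sequence $(x_i)_{i\ge i_0}$ with $x_{i+1}=x_iF_i^+$. Its *start* is $(i_0,x_{i_0})$. The maps $F_i^+$ are injective and increase length. So every pair $(i,x)$ with $\mathrm{top}(x)\ne[-\ell]$ lies on a unique forward ray. *Backward rays* $(x'_i)_{i\le i_0'}$, with $x'_i=x'_{i+1}F_i^-$, are defined in the same way.

Given a legal $\Theta$, pair the forward ray starting at $(i,x)$ with the backward ray starting at

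- $(i-1,\,xV_{i-1}^{-1})$, if $\mathrm{top}(x)=[\ell]$;
- $(i,\,x)$, if $\mathrm{top}(x)\ne[\pm\ell]$ and $r\nmid i$;
- $(i,\,xT_i^{-1})$, if $\mathrm{top}(x)\ne[\pm\ell]$ and $r\mid i$.

This pairing is a bijection. By (5.1), $V_{i-1}$ maps the stacks with top $[-\ell]$ outside the image of $F^-_{i-1}$ onto the stacks with top $[\ell]$ outside the image of $F^+_{i-1}$. Also, $T_i$ preserves the set of stacks whose top is not $[\pm\ell]$.

For paired rays, let $d$ be the multiple of $r$ in $[i_0+r/2,\ i_0+3r/2)$. Define $\Phi(\Theta)$ by the exchanges
$$x_{d+kr}\longleftrightarrow x'_{d-(k+2)r}\qquad(k\ge0).\tag{5.2}$$
The two positions are congruent modulo $2r$, and both stacks end in keys for that position. By (G3), a stack ending in a key determines its ray, up to a shift of positions by a multiple of $2r$. Hence $\Phi(\Theta)$ is a well-defined legal pair.

To evaluate $\Phi(\Theta)$ at $x$, the only step that depends on $\Theta$ is the application of a word of length at most $m$ to the start of the ray of $x$. That start has at least $q-1$ fewer stones than $x$. By Lemma 5.2, the result depends only on the value of $\Theta$ at the first stack presented. This stack is determined by the old action, and it has fewer stones than $x$.

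By induction on the number of stones, the iterates $\Phi^k(1)$ stabilize pointwise. Their limit is a computable legal pair with $\Phi(\Theta)=\Theta$. We use this $\Theta$ from now on.

### 5.3 The word $w$ acts trivially

Consider the two-sided trajectory of a stack under the periodic sequence with period $T_0V_0\cdots V_{r-1}T_rV_r\cdots V_{2r-1}$. We show that it closes after one period.

Some stack entering a $V_i$ lies on a forward ray. Indeed, a stack with top $[-\ell]$ lies on a backward ray. The trajectory follows that ray towards its start, until it reaches the start or is moved by a $T_d$. In either case it passes to a forward ray.

Follow this forward ray backwards in time. There are two possibilities.

- We reach its start. Then the trajectory continues backwards along the paired ray. By (5.2), it stays on the two rays until positions $d$ and $d-2r$. There $x_dT_d=x'_{d-2r}$, so it closes.
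- We first meet a $T$ that moves the stack, necessarily from $x'_{d-(k+2)r}$ to $x_{d+kr}$. After $r$ more positions, the stack is moved to $x'_{d-(k+3)r}$. This is also where it was $r$ positions earlier, so again it closes.

Thus $w$ is a relation.

### 5.4 The new action is admissible

Cut each ray at its start and at the positions used in (5.2). The piles added between consecutive cuts, with their separators, form a *strand*. A strand has between $q$ and $2r$ piles. By (5.2), every move made by $\Theta$ is given by one of finitely many *rules*
$$zW\longmapsto(zu)W'.$$
Here $W,W'$ are strands, and $u^{\pm1}=h^{-\ell}u_0h^{-\ell}$, where $u_0$ is $1$, some $V_i^{-1}$, or some $T_d^{\pm1}$. In particular $|u|\le m$.

Whether a stack is moved, and by which rule, is decided by comparing its top with finitely many fixed strings. To do so, undo at most $2r$ of the maps $F_i^\pm$ and inspect the next letter.

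Let $\mathcal S_k$ be the finite set of products of at most $k$ maps $\nu^*$, with $\nu\in N$. The words $u$ in the rules belong to $\mathcal S_m$.

**Lemma 5.3.** *There is a constant $D$ with the following property. Let $f\in\mathcal S_k$, where $1\le k\le2m$, and let $|\alpha|\ge D$. Then $\alpha=\alpha_0\alpha_1$, with $0<|\alpha_1|\le D$, and*
$$(z\alpha)f=\big((z\alpha_0)f'\big)\beta\quad\text{for all }z,$$
*where $\beta$ is nonempty and one of the following holds.*

(a) *$f'\in\mathcal S_{\max(k-1,1)}$. If $k=1$, then either $f'=1$ or $\beta$ has no stone.*

(b) *$\alpha_1$ contains a stone, a rule $(W,u,W')$ applies to $z\alpha_0W$, $f'=u$, and $\beta$ begins with at least $q/2$ piles of $W'$.*

*Proof.* If $k\ge2$, merge the first two factors by Lemma 3.1(b). Provisionally let $\alpha_1$ be the top $D_0$ letters of $\alpha$. Choose $D_0$ so large that the merged old factor has type $N$ there, and that all the outputs below are nonempty. This is possible by (A2) and (A3).

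Apply the factors in turn to $x\alpha_1$, treating $x$ as a variable. Keep the stack in the form $(xf_j)\beta_j$, where $f_j\in\mathcal S_j$ and $\beta_j$ has bounded length.

- If $\beta_j$ has no far letter, the next factor has some type $\nu^*$ at $\beta_j$, by Lemma 3.1(a). Its output has no stone.
- If $\beta_j$ has a far letter, the next factor changes only $\beta_j$, unless it presents, beneath a stone of $\beta_j$, a stack that $\Theta$ moves.

If this exception never occurs for any $x=z\alpha_0$, we have (a).

Suppose it occurs for some $z$. At that moment the stack is $x_1W\zeta$, where a rule applies to $x_1W$ and $|\zeta|$ is bounded. By Lemma 5.2, all moves in this evaluation exchange $x_1W$ and $(x_1u)W'$. So the input is $x_1\zeta_0$ or $(x_1u)\zeta_0$. The string $\zeta_0$ was turned into $W\zeta$ by at most $2m$ old factors and by exchanges of $W$ with $W'$. By (A3), $|\zeta_0|$ is bounded.

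Take $D$ larger than this bound plus the number of letters needed to recognize a rule. Then the same moves occur at the same times for every $z$; the overlap argument of Lemma 5.2 excludes any others. Reset $\alpha_1=\zeta_0$. An even number of moves gives (a) with $f'=1$. An odd number gives (b), for this rule or its inverse, since the remaining factors disturb at most $2m+1$ stones. ∎

**Lemma 5.4.** *Suppose a rule with strand $W'$ applies to $xW'$, and $\zeta$ begins with at least $q/2$ piles of $W'$. For $f\in\mathcal S_m$ we have $(x\zeta)f=(xf')\beta$, with $f'\in\mathcal S_m$. Both $f'$ and $\beta$ depend only on $f$, $\zeta$ and a bounded number of top letters of $x$.*

*Proof.* Let $\zeta'$ be the initial segment of $\zeta$ formed by those piles. If $\Theta$ moves nothing during the evaluation, then $x$ is untouched.

Otherwise, by Lemma 5.2, all moves use a single rule $(W_1,u_1,W_1')$ and its inverse. The first move is applied to a stack $x_1W_1$. Apart from at most $2m+1$ stones at the top, this stack is an untouched bottom part of $x\zeta$. The final result is $x_1$ or $x_1u_1$, followed by a string.

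Suppose the untouched part of $W_1$ contains a whole pile of $\zeta'$. By (G3), $x_1W_1$ and $xW'$ then lie on the same ray. Distinct strands of a ray do not overlap, so $W_1=W'$ and $x_1=x$. We are done in this case.

If not, then $x_1=x\zeta_1$, where $\zeta_1$ is a shorter initial segment of $\zeta$ containing all but at most the last pile of $\zeta'$. Repeat the argument with $\zeta_1$ and with $1$ or $u_1$. Once $\zeta_1$ is contained in $\zeta'$, this last alternative cannot recur. Every decision made in the process inspects boundedly many letters of $x$. ∎

Let $K_2$ be $10mK$ plus the largest depth of a letter in $Z$ or in a pile. Call a letter *huge* if its depth is at least $K_2$.

**Claim.** Every $f\in\mathcal S_m$ is $K_2$-tame, and has type $\mathcal S_m$ at every stack whose bottom letter is huge.

Let $z$ be empty or have a huge top. During $m$ factors its top stays deeper than all letters used in the rules. The rules therefore treat $z$ exactly as they treat $\varnothing$.

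Suppose first that $\Theta$ moves nothing during the evaluation of $\alpha f$. Applying (T1), (4.1) and Lemma 3.1 one factor at a time gives $(z\alpha)f=(z\gamma)(\alpha f)$, with $|\gamma|\le mK$. Each old factor acts below the top letter of $z$ by a permutation. This permutation belongs to $N$ by (A1), since no $\varnothing\nu$ contains so deep a letter. This gives the assertion about types. Condition (T2) is inherited from the old factors.

If $\Theta$ does move something, Lemma 5.2 gives $(z\alpha)f=((z\alpha_0)f')\beta$ for all these $z$. Here $f'\in\mathcal S_m$, and $\alpha_0$ is a shorter bottom part of $\alpha$. The letters of $\beta$ have depth at most $K_2$ or lie within $mK$ of letters of $\alpha$. Induction on $|\alpha|$ proves the claim.

Now let $N'$ be the finite set of maps
$$z\longmapsto(z\beta)f,\qquad f\in\mathcal S_m,\quad|\beta|<D,\quad\beta\text{ has no huge letter}.$$
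These maps are $(K_2+mK)$-tame. The claim and Lemma 5.3 give (A1). Condition (A3) holds because each application of Lemma 5.3 consumes at most $D$ letters and outputs at least one.

For (A2), let $\nu,\nu'\in N'$, with $z\nu'=(z\beta')f_2$, and let $\alpha$ be very long. Apply Lemma 5.3 repeatedly to $\nu$ at $\alpha$. After boundedly many steps, one of the following happens.

1. The current map becomes $1$. Then $\nu\nu'$ has type $N'$ at $\alpha$, by (A1) for $\nu'$.
2. Case (b) occurs. Apply Lemma 5.4 to $x=(z\alpha_0)u$ and $f_2$. The top letters of $x$ do not depend on $z$, because $\alpha_0$ is long. So $(z\alpha)\nu\nu'=((z\alpha_0)f)\beta$, with $f\in\mathcal S_{2m}$.
3. Only case (a) occurs, and the map does not become $1$. After $m$ steps the map lies in $\mathcal S_1$, and all further outputs have no stones. Continue until $(z\alpha)\nu=((z\alpha_0)f_1)\zeta$, where $f_1\in\mathcal S_1$ and the bottom $(m+3)D$ letters of $\zeta$ contain no stone. Now apply Lemma 5.3 repeatedly to $f_2$ at $\zeta\beta'$. Inside the part without stones only case (a) is possible, so the map enters $\mathcal S_1$. Lemma 3.1(a) carries it through the rest of $\zeta$. So $(z\alpha)\nu\nu'=((z\alpha_0)f)\beta$, with $f\in\mathcal S_2$.

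In cases 2 and 3, at most $m$ further applications of Lemma 5.3 bring the map into $\mathcal S_m$. This proves (A2), and completes the proof of Proposition 5.1. ∎

## 6. The finite presentation

Let $\mathcal B_i=\Omega\,\delta_i$ and $\mathcal O_i=\Omega\,{\circ}\,\delta_i$, for $i=1,2,3$. Let $\lambda_i:\Omega\to\Omega$ send $z{\circ}\delta_i$ to $z{\circ}{\circ}\delta_i$ and fix everything outside $\mathcal O_i$. These three injections commute. Write $\ast$ for the store letter $(0,0)$.

Besides $e$, we include among the finitary generators the following exchanges, each made for all $z$:
$$z{\ast}\leftrightarrow z{\star},\qquad z[0]\leftrightarrow z{\circ}\delta_1,\qquad \varsigma:\ z{\circ}\delta_1\leftrightarrow z{\circ}\delta_2,$$
$$z{\ast}{\star}\leftrightarrow z{\bullet}{\circ}\delta_i,\qquad z{\bullet}{\circ}\delta_i\leftrightarrow z\lambda_i,$$
$$z{\circ}\delta_i\leftrightarrow z{\bullet}\delta_i,\qquad z{\bullet}\delta_i\leftrightarrow z{\circ}{\circ}\delta_i.$$
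Let $\mu_i$ be the product of the two exchanges in the second line; it sends $z{\ast}{\star}$ to $z\lambda_i$. Let $\upsilon_i$ be the product of the two in the third line; it is supported in $\mathcal B_i$ and agrees with $\lambda_i$ on $\mathcal O_i$.

Call a generator *simple* if it moves points of at most one $\mathcal B_i$. The top generators are simple. Every finitary involution is a product of simple ones. To see this, split it according to which of $\mathcal B_1,\mathcal B_2,\mathcal B_3$ and their complement its transpositions join. A piece joining $\mathcal B_i$ to $\mathcal B_j$ becomes simple after conjugation by $z\delta_i\leftrightarrow z[0]$. Add to $X$ the finitely many simple involutions needed to factor its finitary generators. This completes the definition of $X$.

Define substitutions on words by the following formulas, for $g=g_k$:
$$g^\infty=[c,(0\ k)]^{(k\ {-1})},\qquad\psi_0(g)=g^\infty\big((g^\infty)^\tau\big)^{-1},$$
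$$\psi(g)=\psi_0(g)^{(\ast\,\leftrightarrow\,\star)},\qquad\chi_i(g)=\big(\psi(\psi_0(g))\big)^{\mu_i}.$$
Each $g^\infty$ has even length. In every stack action, and for every word $u$:

- $u^\infty$ applies $u$ beneath the store letters $(0,t)$ and $(-1,t)$ with $t\ge0$, and does nothing else;
- $\psi_0(u)$ and $\psi(u)$ apply $u$ beneath $\ast$ and $\star$ respectively, and do nothing else;
- $\chi_i(u)$ acts as $\lambda_i^{-1}u\lambda_i$ on $\Omega\lambda_i$, and trivially elsewhere.

In particular, $\chi_i(u)$ acts as $u$ if $u$ fixes $\mathcal O_i$ pointwise.

For $a\in I_0$, let $\psi_a(u)$ be the conjugate of $\psi(u)$ by a word for the transposition $(\star\ a)\in\Lambda\le P$. It applies $u$ beneath $a$.

**Definition.** $G$ is generated by $X$, subject to the following relations, where $g,g'$ range over $X$.

- **(R1)** $g^2=\psi(g)^2=1$, and the defining relations of $P$.
- **(R2)** $\psi(g)$ commutes with the six generators of $F_6$.
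- **(R3)** $\psi_a(g)^f=\psi_{af}(g^\kappa)$, for $f\in\{c,y\}$ and $a=(p_0,0,k,\varepsilon)$ with $-4\le k\le M$. Here $\kappa=g_k$ if $f=c$ and $k\ge1$, and $\kappa=1$ otherwise.
- **(R4)** $\psi\big([\psi_0(g),(g'^\infty)^\tau]\big)=1$ and $\chi_i(\chi_j(g))=\chi_j(\chi_i(g))$.
- **(R5)** Each generator equals its chosen product of simple generators. If $g$ fixes $\mathcal B_i$ pointwise, then $\chi_i(g)=g$ and $[g,\upsilon_i]=1$.
- **(R6)** $[c,\sigma]=1$.
- **(R7)** $[y,\sigma\pi c\pi c]=[y,\pi']=1$.

This is a finite presentation, computable from $p_0$. Relations (R1)–(R6) hold in every stack action.

To understand (R7), consider tracks $-1,\dots,-4$ of row $p_0$. There $\sigma\pi c\pi c$ raises the height from $t-1$ to $t$. If $\mathrm{out}(p_0,t)=k\le M$, it also calls $g_k$ and changes $\varepsilon$ on track $-2$.

Assume from now on that $p_0$ prints no integer larger than $M$. Say that $p_0$ *prints the word* $g_{k_1}\cdots g_{k_n}$ if $k_1,\dots,k_n$ are the integers printed between two consecutive marks, or before the first mark. We drop exponents when printing, since $g^2=\psi(g)^2=1$.

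**Lemma 6.1.** *If $p_0$ prints $u^\infty$, then $\chi_i(u)=1$ in $G$ for $i=1,2,3$.*

*Proof.* Say that $f\in G$ *carries $a$ to $a'$ with label $v$* if $\psi_a(w)^f=\psi_{a'}(w^v)$ for all words $w$. Labels multiply under composition. By (R1) and (R2), each $f\in F_6$ carries $a$ to $af$ with label $1$.

By (R3) and (R6), at every height $c$ carries the points of tracks $-4,\dots,M$ as it moves them in $A$, with its calls as labels. Hence the same is true of $\sigma\pi c\pi c$ on tracks $-1,\dots,-4$.

Now use (R3), the first relation in (R7), and induction on $t\ge0$. At height $t$, the generator $y$ carries track $-3$ to track $-4$ with label $1$. It carries track $-1$ to track $-2$, adding $n_t$ to $\varepsilon$, with label $w_t$, the product of all generators printed so far.

In our application every printed word has even length, and we assume this here. Thus $n_t$ is even at each mark. The second relation in (R7) then gives $\psi(w^{w_t})=\psi(w)$ for every word $w$. Comparing consecutive marks, we see that $\psi(u^\infty)$ commutes with $\psi(\tau)$.

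By the definition of $\psi_0$ and by (R4),
$$\psi(u^\infty)=\psi(\psi_0(u))\cdot\psi(u^\infty)^{\psi(\tau)}.$$
Hence $\psi(\psi_0(u))=1$, and $\chi_i(u)$ is a conjugate of this element. ∎

So the program can kill copies of a word that have smaller support. The next proposition kills the word itself.

**Proposition 6.2.** *Let $w$ be a relation of each of finitely many given computable admissible actions. One can compute a finite set of words, called certificates for $w$, with two properties. Each certificate is a relation of all these actions. If $p_0$ prints only words of even length, and prints $u^\infty$ for every certificate $u$, then $w=1$ in $G$.*

*Proof.* By (R5), write $w=a_1\cdots a_n$ in simple generators. Choose $t$ large compared with $n$ and the admissibility constants. By (T1), in each of the actions
$$(z[t])\,a_1\cdots a_j=z\phi_j\quad\text{for all }z,$$
where $\phi_j$ begins with a rail letter. Choose $k$ larger than all the lengths $|\phi_j|$, in all the actions.

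Put $v=(\upsilon_1\upsilon_2\upsilon_3)^k$ and $\tilde a_j=va_jv^{-1}$. Define injections $f_j:z\mapsto(z[t])\tilde a_1\cdots\tilde a_j$. Then $f_n=f_0$. The image of every $f_j$ avoids every $\mathcal O_i$, because $\mathcal O_iv=\Omega\,{\circ}^{k+1}\delta_i$ is disjoint from $\Omega\phi_j$.

There are words $s_j$, the same for all the actions, which exchange $zf_j\leftrightarrow z{\circ}\delta_1$ and fix everything else. For $s_0$, conjugate the generator $z[0]\leftrightarrow z{\circ}\delta_1$ by $h^t$. To obtain $s_j$, conjugate $s_{j-1}$ by $\tilde a_j$ if $a_j$ fixes $\mathcal B_1$ pointwise, and by $\varsigma\tilde a_j\varsigma$ otherwise. For $j=n$, take $s_n=s_0$ instead.

The word $\hat s_j=\chi_2(\chi_3(s_j))$ acts as $s_j$. Therefore
$$w_j=\hat s_{j-1}\,\tilde a_j\,\hat s_j^{-1}$$
fixes $\mathcal O_1$ pointwise. Moreover $w_1\cdots w_n$ is a conjugate of $w$.

Choose $i=i(j)\in\{2,3\}$ such that $a_j$ fixes $\mathcal B_i$ pointwise. By (R5), $\tilde a_j$ equals in $G$ a word in generators fixing $\mathcal B_i$, so it lies in the image of $\chi_i$. By (R4), so do $\hat s_{j-1}$ and $\hat s_j$. Thus $w_j=\chi_i(u_j)$ for an explicit word $u_j$, both in $G$ and in the actions. The word $u_j$ fixes $\mathcal O_1$ pointwise, because $w_j$ does.

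Take as certificates the words $u_j^{-1}\chi_1(u_j)$ and the word $u=\prod_j\chi_{i(j)}(u_j)$. All are relations of the given actions. If they are printed as stated, Lemma 6.1 and (R4) give, in $G$,
$$w_j=\chi_i(u_j)=\chi_i(\chi_1(u_j))=\chi_1(\chi_i(u_j)).$$
Hence $w_1\cdots w_n=\chi_1(u)=1$. ∎

## 7. Proof of Theorem A and Corollary B

### 7.1 The program

A *task* consists of three pieces of data:

- a finite tuple $Y$ of words in $X$;
- for some $B$, a substitution assigning to each word of length $B$ in $Y^{\pm1}$ a word in $X$ equal to it in $G$, with the four words (4.3) among the values;
- an index of a computably enumerable set of words in $Y^{\pm1}$.

For a $Y$-word $w$, obtain $\hat w$ by substituting its successive blocks of length $B$ and rewriting the remainder literally. Then $\hat w=w$ in $G$.

If $Y$ generates $G$, such a substitution exists. Each word in (4.3) is a square in $G$, so it is represented by a $Y$-word of even length. These four words can be padded to distinct words of a common length.

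Given $p_0$, the tasks are computably enumerable. List them so that each occurs infinitely often.

We now describe a procedure which takes $p_0$ as input and outputs a sequence of symbols. By the recursion theorem, we may assume that this sequence is $\varphi_{p_0}$.

The procedure maintains a finite list of computable admissible actions, with their constants $K$, and a length bound $L\ge1$. Each listed action records a *choice* for every earlier stage, which is a word or "none". Initially the list contains only the action of Lemma 2.1. Every twist at stage $j$ uses $R=\max(j,2LK^2)$. Stage $j$ has four steps.

1. For the $j$-th task, find $r_j\ge j$ and a set $E_j$ containing more than a fraction $1-1/j$ of the $Y$-words of length at most $r_j$. Require that $\hat w$ be good for every listed action, for every $w\in E_j$. This search ends by Proposition 4.1.
2. Keep each listed action, with choice "none". For each such action and each $w\in E_j$, add the action from Proposition 5.1 in which $\hat w$ is a relation, with choice $w$. Compute certificates for $\hat w$ from all the actions with choice $w$. Increase $L$ beyond the lengths of $u^\infty$ for all these certificates $u$.
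3. For each uncommitted stage $i\le j$, run the enumeration in the $i$-th task for $j$ steps. If it lists a word of $E_i$, *commit* stage $i$ to one such word. Discard the actions with a different choice at $i$.
4. For each certificate $u$ of a newly committed word, output $u^\infty$ followed by $\checkmark$, with enough blanks for Proposition 3.2 to apply to every listed action. Run $p_0$ to find the steps at which these symbols are printed. Replace each listed action by its twist from Proposition 3.2.

In step 4, $u^\infty$ is a relation of every listed action. It was one when the certificates were computed, and every later twist preserves relations of length at most $L$. All the twists and their constants are effective. So the procedure completes every stage, and it prints only words of even length.

Let $G$ be the group of Section 6 for this $p_0$. By Proposition 6.2, **every committed word is trivial in $G$.**

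### 7.2 An action of $G$

Give each stage the word to which it is eventually committed, or "none" if there is no such word. At the end of every stage, one listed action has exactly these choices. These actions form a sequence, each obtained from the previous one by twists.

A twist at stage $j$ changes a generator only on stacks containing a letter of depth greater than $j$. So the sequence stabilizes pointwise. Relations (R1)–(R6) hold in the limit action.

By Lemma 3.1(c), every printed word is a relation of the limit. Also, the call of $y$ from track $-1$ to track $-2$ at height $t$ is the part of the current word printed by step $t$. The description of $\sigma\pi c\pi c$ in Section 6 now gives the first relation of (R7). At each mark this call is trivial and $n_t$ is even, which gives the second.

Thus $G$ acts on $\Omega$. The proof of (4.4) used only the actions of $h$ and $e$, so it applies to this action. It follows that, for every finite generating set, the words that are trivial in $G$ form a negligible set. In particular $G$ is infinite.

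### 7.3 All words

Let $Y$ generate $G$, and consider a partial algorithm for the word problem. The words that it declares nontrivial form a computably enumerable set $S$. There are infinitely many stages $j$ whose task has data $Y$ and $S$.

None of these stages is ever committed, since committed words are trivial. Hence $S\cap E_j=\varnothing$ for all of them, and $S$ occupies less than a fraction $1/j$ of the ball of radius $r_j$. The trivial words are negligible, so the halting set has lower density zero.

In particular $G$ is not cyclic, and $k=|Y|\ge2$.

### 7.4 Reduced words

Suppose the word problem is decidable on a set $S\subset F(Y)$ of positive lower density. Balls grow exponentially. So there are $\delta>0$ and an integer $s$ such that any $s$ consecutive large radii include one at which $S$ occupies at least a fraction $\delta$ of the sphere. Call such a radius *dense*.

The reduced form of a random word of length $n-s$ is long with probability tending to $1$. With probability at least $2^{-s}$, the next $s$ letters all increase its length, which then passes through a dense radius. So at one of the times $n-s,\dots,n$, the reduced length is dense with probability bounded below.

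Given its length, the reduced form is uniformly distributed on its sphere. Hence the set of all words whose reduced form lies in $S$ has positive lower density. This contradicts Section 7.3, and Theorem A is proved. ∎

### 7.5 The equality problem

Suppose that equality is decidable on $S\times S$, and that $S$ is not negligible. The word problem is then decidable on $S^{-1}S$: given $w$, run the equality algorithm in parallel on all pairs $(u,uw)$, as in [4].

For some $\delta>0$, the set $S$ occupies at least a fraction $\delta$ of infinitely many spheres. Fix $n$ and choose such a sphere of radius greater than $n$. By averaging, some prefix has at least $\delta(2k-1)^n$ continuations of length $n$ into $S$.

Choose $s$ with $(2k-1)^{-s}<\delta/2$. At least half of the pairs $(u,v)$ of these continuations have a common prefix shorter than $s$. On those pairs, the map $(u,v)\mapsto u^{-1}v$ has fibres of size bounded independently of $n$. Therefore
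$$|S^{-1}S\cap\mathrm{Ball}_{2n}|\ge\delta'(2k-1)^{2n}$$
for all large $n$, with $\delta'>0$ fixed. So $S^{-1}S$ has positive lower density, contradicting Theorem A. ∎
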